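\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\Can}{\mathsf C}
\newcommand{\lsr}{\check\rho}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Leb}{Leb}

\title[Intervals in projections of the random Menger sponge]{Intervals in projections of the random Menger sponge: the threshold in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every direction and every retention probability $p$, whether the projection of the random Menger sponge contains an interval. In all irrational directions it does exactly when $p>3/20$, that is, when the sponge has dimension greater than one. In a rational direction it does exactly when $p$ exceeds the reciprocal of a lower spectral radius.

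These statements are derived from general theorems. For coin tossing integer self-similar sets we give a necessary and sufficient condition for non-empty interior, and we show that the conjectured lower spectral radius criterion fails in general. For irrational projections we prove a sharp lower bound on all slices. In particular, every plane with an irrational normal that meets the open unit cube cuts the deterministic Menger sponge in a set of dimension $\log20/\log3-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brief summary}
The random Menger sponge $\cM_p$ is obtained by keeping each cube in the construction of the Menger sponge $\cM$ with probability $p$, independently. On non-extinction its dimension is $\log(20p)/\log3$, which exceeds one exactly when $p>3/20$. We ask when its image under $\proj_v(z):=v\cdot z$ contains an interval.

Simon and Orgov\'anyi \cite{SO} proved that this happens for all $v$ if $p>1/4$. They found the thresholds $1/4$ for $v=(1,0,0)$ and $1/6$ for $v=(1,1,1)$. They also showed that each rational projection is a null set for some $p>3/20$. Rational projections are coin tossing integer self-similar sets, which are described by finitely many non-negative matrices. For these sets \cite[Theorems 1.9 and 1.10]{SO} give a sufficient condition for an interval in terms of column sums, and a necessary one in terms of spectral radii.

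In \cite{OS} the same authors found the threshold for positive Lebesgue measure, provided that the matrices are \emph{good}: none has a zero row or column, and some product is strictly positive. They conjectured that the existence of an interval is decided by the lower spectral radius, and proved one implication and some special cases. Such a criterion had been obtained for differences of random Cantor sets, under additional assumptions, by Dekking and Kuijvenhoven \cite{DK}.

In irrational directions there is no finite family of matrices. Rams and Simon \cite{RS} gave a sufficient condition for an interval, called Condition A, and verified it for planar fractal percolation with equal probabilities and dimension above one. See \cite{SV14} for higher dimensions. For unequal probabilities, for example for the random Sierpi\'nski carpet, Simon and V\'ag\'o \cite[Section 4]{SV18} made a conjecture which would give intervals outside a set of directions of dimension zero. (A result for non-Liouville slopes was asserted in their earlier preprint \cite{SV15}, but \cite{SV18} treats the question as open. We do not use \cite{SV15}.)

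Here we settle the interval problem for all projections of $\cM_p$ and for all coin tossing integer self-similar sets, critical parameters included.

\subsection{The results about $\cM_p$}
We call $v\ne0$ \emph{rational} if it is a multiple of an integer vector, and \emph{irrational} otherwise. In the rational case, scaling and the symmetries of the cube reduce $v$ to a vector of non-negative integers with greatest common divisor one. We write $\lsr(v)$ for the lower spectral radius \eqref{eq:lsr} of the corresponding matrices. Put
\[
p_c(v):=\begin{cases}3/20,&\text{if $v$ is irrational,}\\ 1/\lsr(v),&\text{if $v$ is rational.}\end{cases}
\]

\begin{theorem}\label{thm:menger}
Let $p\in(0,1)$. Almost surely on non-extinction, for all $v\neq0$ simultaneously,
\[
\proj_v(\cM_p)\text{ contains an interval}\iff p>p_c(v).
\]
For rational $v$ we have $3/20<p_c(v)\le1/4$.
\end{theorem}

No Diophantine condition is imposed, and the coordinates of an irrational $v$ may satisfy a rational relation. The deterministic counterpart is the following.

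\begin{theorem}\label{thm:slices}
If a plane $P$ has an irrational normal and meets $(0,1)^3$, then
\[
\dim_{\rm H}(\cM\cap P)=\dim_{\rm B}(\cM\cap P)=\frac{\log20}{\log3}-1 .
\]
\end{theorem}

Upper bounds for all irrational slices go back to Shmerkin \cite{Sh}, whose theorem is our main external tool. The new part is the lower bound.

\subsection{Notations}
Let $[k]:=\{0,\dots,k-1\}$. Fix an integer $L\ge2$, a finite set $D$ and real numbers $t_i$, $i\in D$, not necessarily distinct. Put $f_i(x):=(x+t_i)/L$. For $w\in D^n$ let
\[
f_w:=f_{w_1}\circ\dots\circ f_{w_n},\qquad t_w:=\sum_{k=1}^nL^{n-k}t_{w_k},\qquad\text{so that}\quad f_w^{-1}(x)=L^nx-t_w .
\]
For a vector $(q_i)_{i\in D}$ we write $q_w:=q_{w_1}\cdots q_{w_n}$.

Given $p_i\in(0,1)$, every non-empty word receives an independent coin, which succeeds with probability $p_i$ if the word ends in $i$. A word is \emph{retained} if the coins of all its non-empty prefixes succeed. The \emph{coin tossing self-similar set} $\Lambda$ consists of the sums $\sum_kL^{-k}t_{w_k}$ over the infinite retained words.

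We use the standard zero-one law. Suppose that a property has positive probability, and passes from the subtree of any retained word to the whole tree. Then it holds almost surely on non-extinction, since on that event the number of retained words of length $n$ tends to infinity.

\subsubsection{Integer systems}
Suppose that all $p_i$ equal $p$ and that the $t_i$ are non-negative integers. Let $N\ge1$ be the least integer with $\max t_i\le N(L-1)$. Then $f_i([0,N])\subset[0,N]$. The elements $U\in[N]$ are called \emph{types}, and $J^U:=[U,U+1]$. For $a\in[L]^n$ let $J^U_a$ be the $L$-adic subinterval of $J^U$ with digits $a$. As in \cite{SO}, define $N\times N$ matrices by
\[
A_a(U,V):=\#\{w\in D^n:f_w(J^V)=J^U_a\}.
\]
Then $A_a=A_{a_1}\cdots A_{a_n}$. With $\|\cdot\|$ the sum of the entries, the \emph{lower spectral radius} is
\begin{equation}\label{eq:lsr}
\lsr:=\lim_{n\to\infty}\min_{a\in[L]^n}\|A_a\|^{1/n}=\inf_n\min_{a\in[L]^n}\|A_a\|^{1/n}.
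\end{equation}
The indicator row vector of $S\subset[N]$ is $\one_S$.

A \emph{cutset} of a rooted tree $\cT$ is a set of vertices meeting every infinite ray. The \emph{branching number} $\br\cT$ of Lyons \cite{Ly} is the supremum of those $\lambda>0$ for which $\sum_{w\in\Pi}\lambda^{-|w|}$ is bounded away from zero over all cutsets $\Pi$. For a finite tree it is $0$. Put
\[
\cT_x:=\{w:x\in f_w([0,N])\},\qquad \beta:=\sup_I\inf_{x\in I}\br\cT_x,
\]
where $I$ runs over the non-degenerate intervals.

\subsubsection{Sponges}
Let $d\ge2$ and $D\subset[L]^d$. The \emph{random sponge} $E$ consists of the sums $\sum_kL^{-k}w_k$ over the infinite retained words. Then $\proj_vE$ is the set $\Lambda$ with $t_i=v\cdot i$. For $\cM_p$ we have $L=d=3$, and $D$ consists of the $20$ vectors with at most one coordinate equal to $1$.

We will assume that $D$ contains enough full rows:
\begin{equation}\label{eq:rows}
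D\supset D^0:=[L]\times T_2\times\dots\times T_d,\qquad\text{where }\#T_j\ge2\text{ for all }j.
\end{equation}
Let $q^0$ be the uniform probability vector on $D^0$, and let $K_j\subset[0,1]$ be the set of numbers with base $L$ digits in $T_j$. When $v_1=1$ put
\[
\cU:=(0,1)+v_2K_2+\dots+v_dK_d .
\]
If $v_2\ne0$, this open set contains intervals longer than $1$, because $K_2$ has no isolated points. For an interval $J$ and $q\in\mathbb C^D$ define
\[
Z_n^J(x;q):=L^n\sum_{w\in D^n}q_w\one_J(L^nx-t_w).
\]
Finally, for a finite set $\mathcal C$ and $G:[L]^2\times\mathcal C\to[0,\infty)$ put
\[
\|G\|_1:=\sum_{u,c}G(u,c),\qquad\|G\|_*:=\sum_{c\in\mathcal C}\max_{u\in[L]^2}G(u,c).
\]
This applies to vectors indexed by $D$, extended by zero, with $\mathcal C=[L]^{d-2}$.

\subsection{General results}

\begin{theorem}\label{thm:integer}
For every integer system and every $p\in(0,1)$ the following are equivalent.
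\begin{enumerate}
\item[(i)] $\Lambda$ contains an interval with positive probability, and hence almost surely on non-extinction.
\item[(ii)] There are $n\geq1$ and a family $\mathcal S$ of non-empty subsets of $[N]$ with two properties. Some member of $\mathcal S$ lies in the support of a row of some product $A_u$. For all $S\in\mathcal S$ and $a\in[L]^n$ there is $S'\in\mathcal S$ with $p^n\one_SA_a\ge2\cdot\one_{S'}$.
\item[(iii)] $p\beta>1$.
\end{enumerate}
These conditions imply $p\lsr>1$.
\end{theorem}

The hypotheses of \cite[Theorem 1.9]{SO} give (ii) with $\mathcal S=\{[N]\}$. One cannot replace $\beta$ by $\lsr$ in (iii), so the conjecture of \cite{OS} is false in general, although it holds for the Menger sponge.

\begin{proposition}\label{prop:counter}
There is an integer system with good matrices and $\lsr=2$ such that, for every $p<1$, the set $\Lambda$ has empty interior almost surely.
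\end{proposition}

We turn to irrational directions.

\begin{theorem}\label{thm:det}
Assume \eqref{eq:rows}, and let $v_1=1$ and $v_2\notin\mathbb Q$. Let $q$ be a strictly positive probability vector on $D$ with $\|q\|_*<1/L$, and let $J\subset\cU$ be a compact interval longer than $1$. Then
\[
\frac1n\log Z_n^J(x;q)\to0\qquad\text{uniformly in }x\in J .
\]
\end{theorem}

\begin{theorem}\label{thm:irr}
Assume \eqref{eq:rows}, and put $\mathbf p=(p_i)_{i\in D}$.
\begin{enumerate}
\item[(a)] If $\sum p_i>L$ and $\sum p_i>L\|\mathbf p\|_*$, then almost surely on non-extinction $\proj_vE$ contains an interval for all $v$ with $v_1\ne0$ and $v_2/v_1\notin\mathbb Q$.
\item[(b)] If $\sum p_i\le L$, then almost surely all the sets $\proj_vE$ are Lebesgue null.
\end{enumerate}
\end{theorem}

For $d=2$ the second inequality in (a) follows from the first.

\subsubsection{Organization}
In Section \ref{sec:menger} we deduce Theorems \ref{thm:menger} and \ref{thm:slices} from the general results. Section \ref{sec:integer} treats integer systems and Section \ref{sec:irr} treats irrational projections. Neither depends on Section \ref{sec:menger}. The Appendix concerns the Sierpi\'nski carpet. The letters $c,C$ denote positive constants which may change from line to line.

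\section{Menger sponge}\label{sec:menger}

Here \eqref{eq:rows} holds with $D^0=[3]\times\{0,2\}^2$, and the uniform probability vector $q$ on $D$ has $\|q\|_*=3/20<1/3$. By symmetry we may assume $v_1\ge v_2,v_3\ge0$. Let $\Can$ be the middle-third Cantor set. For $v_i>0$ put
\[
\cU_i:=v_i(0,1)+\sum_{j\ne i}v_j\Can .
\]
The gaps of $v_2\Can+v_3\Can$ have length at most $v_1/3$, so $\cU_1=(0,v_1+v_2+v_3)$. We write
\[
Q_n^J(x):=\#\{w\in D^n:3^nx-t_w\in J\},\qquad b_n(J):=\min_{x\in J}Q_n^J(x).
\]

\begin{proof}[Proof of Theorem \ref{thm:slices}]
We may assume $v_1=1$ and $v_2\notin\mathbb Q$. Then $P=\{z:v\cdot z=x\}$ with $x\in\cU_1$. Choose a compact interval $J\subset\cU_1$, longer than $1$, which contains $x$. By Theorem \ref{thm:det}, $b_n(J)=(20/3)^ne^{o(n)}$.

Starting from $x$, choose $b_n(J)$ words of length $n$ that lead back into $J$, and repeat this from each resulting point. This gives a subset of $\cM\cap P$ constructed from grid cubes, with $b_n(J)$ subcubes of relative size $3^{-n}$ in each cube. By the mass distribution principle its Hausdorff dimension is at least $\log b_n(J)/(n\log3)$. Let $n\to\infty$. On the other hand, Lemma \ref{lem:tube} applied to $q$ shows that at most $(20/3)^ne^{o(n)}$ level $n$ cubes of $\cM$ meet $P$.
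\end{proof}

For rational directions we need an arithmetic fact. The elements of
\[
X_n(x):=\{3^nx-t_w:w\in D^n\}
\]
will be called \emph{descendants} of $x$.

\begin{proposition}\label{prop:reach}
Let $v_1\ge v_2,v_3\ge0$ be integers with greatest common divisor one and $v_2+v_3>0$. For every $x\in\cU_1$ and $H>0$,
\[
X_n(x)\supset(3^nx+\Z)\cap[-H,H]\qquad\text{for all large }n.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:menger} assuming Proposition \ref{prop:reach}}
Theorem \ref{thm:irr}, applied to each ordering of the coordinates, covers all irrational directions at once. There are only countably many rational directions, so we fix one of them, with $v$ primitive. Then $N=v_1+v_2+v_3$. For $v=(1,0,0)$ the matrices are the numbers $8,4,8$. So $\lsr=4$, and Theorem \ref{thm:integer}(ii) holds exactly when $4p>1$.

Assume now $v_2+v_3>0$. Put $K=[0,N]$ and $J=[\frac13,N-\frac13]$, so that $|J|>v_1$. Since $\#D^0=12$, Lemma \ref{lem:seed}, applied to $v/v_1$, gives
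\begin{equation}\label{eq:four}
b_n(J)\ge c\,4^n\qquad(n\ge n_0).
\end{equation}

Let $x\in J$. By Proposition \ref{prop:reach} with $H=N+1$, there is $l$ such that $X_l(x')\supset(3^lx'+\Z)\cap K$ for all $x'$ near $x$. For these $x'$ we get $Q^K_{l+n}(x')\ge\|A_a\|\ge\lsr^{\,n}$, where $a$ consists of the first $n$ digits of the fractional part of $3^lx'$. By compactness,
\begin{equation}\label{eq:QK}
Q^K_m(x)\ge c\,\lsr^{\,m}\qquad\text{for all $x\in J$ and all large $m$.}
\end{equation}

Next we pass from $K$ to $J$. If a sequence $x_k=3x_{k-1}-t_{w_k}$ ends in $K$, then it lies in $K$ throughout. From a point of $K\setminus J$, only a digit with $t_i=0$ (at the left end) or $t_i=2N$ (at the right end) leads into $K$. There are at most three such digits at each end. Splitting according to the last visit to $J$ and using \eqref{eq:four}, we obtain for $x\in J$
\[
Q^K_m(x)\le20\sum_{j=0}^m3^jQ^J_{m-j}(x)\le20\sum_{j=0}^m3^j\,\frac{Q^J_{m+n_0}(x)}{b_{j+n_0}(J)}\le C\,Q^J_{m+n_0}(x).
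\]
With \eqref{eq:QK} this gives $b_n(J)\ge c\lsr^{\,n}$ for large $n$.

For $x\in J$ the tree $\cT_x$ contains a subtree with $b_n(J)$ branches every $n$ levels. Hence $\beta\ge b_n(J)^{1/n}$ for all $n$, and $\beta\ge\max\{\lsr,4\}$. By Theorem \ref{thm:integer}, $\beta=\lsr\ge4$, and there is an interval exactly when $p\lsr>1$. Finally, $p_c(v)>3/20$ because, by \cite[Theorem 1.16]{SO}, the projection is almost surely null for some $p>3/20$. \qed

\subsection{Proof of Proposition \ref{prop:reach}}
We may assume $H\ge N$.

\emph{Step 1: using full rows.} Let $x\in\cU_i$, say $x=v_is+\sum_{j\ne i}v_jc_j$ with $0<s<1$ and $c_j\in\Can$. Fix a large $k$. For $j\ne i$ let $B_j$ be any integer with $n$ ternary digits, all in $\{0,2\}$, whose first $k$ digits are those of $c_j$. Put $t'=\sum_{j\ne i}v_jB_j$. Then $(3^nx-t')/v_i\in[\eta3^n,(1-\eta)3^n]$, with $\eta>0$ independent of $n$ and of the $B_j$. The digits in the $i$-th coordinate are unrestricted. So for large $n$,
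\begin{equation}\label{eq:coset}
X_n(x)\supset(3^nx-t'+v_i\Z)\cap[-H,H].
\end{equation}

Suppose also that $3\nmid v_i$. For large $n$, at least $v_i$ of the free digit positions $r$ satisfy $3^r\equiv1\pmod{v_i}$. Using them we can add any multiples of the numbers $2v_j$ to $t'$ modulo $v_i$. Since $v$ is primitive and $t'$ is even,
\begin{equation}\label{eq:even}
X_n(x)\supset(3^nx+2\Z+v_i\Z)\cap[-H,H]\qquad(x\in\cU_i,\ 3\nmid v_i,\ n\text{ large}).
\end{equation}

\emph{Step 2: if $v_j>0$, then every $x\in\cU_1$ has a descendant in $\cU_j$.} Let $j\ne1$, and choose $m\ge0$ with $t:=3^mv_j/v_1\in[1,3)$. Apply \eqref{eq:coset} with $i=1$ and vary the last $m$ digits of $B_j$. For some $y$, the descendants then include the points of $y-v_jB+v_1\Z$ in $[-H,H]$, for every integer $B$ with $m$ digits from $\{0,2\}$.

Let $O_m$ be the union of the interiors of the level $m$ intervals of $\Can$. The union of the sets $\cU_j+v_jB$ contains $v_1(\Can+tO_m)$. So it suffices to show that $\Can+tO_m$ meets every coset of $\Z$. The gaps of $\Can$ inside a level $m$ interval are shorter than $t3^{-m}$. Hence $\Can+tO_m=O_m+tO_m=:P_m$, and
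\[
P_0=(0,1+t),\qquad 3P_{m+1}=\{0,2,2t,2+2t\}+P_m .
\]
For $1<t<3$, induction gives $P_m=(0,1+t)$. For $t=1$ it gives $P_m=(0,2)\setminus2\cdot3^{-m}\Z$. Both sets meet every coset of $\Z$, the second because $3^m$ is odd.

\emph{Step 3: parity.} If some $v_j$ is coprime to $6$, then Step 2 and \eqref{eq:even} finish the proof. Otherwise there are an even $v_j$ not divisible by $3$ and an odd $v_i\ge3$.

In this case $\cU_j\supset v_j(0,1)+v_i\Can$ contains an open interval longer than $4$. This is clear if $v_j\ge4$. If $v_j=2$, choose $m\geq0$ with $v_i3^{-m}\in(2,6)$ and note that $(0,2)+v_i3^{-m}\Can=(0,2+v_i3^{-m})$.

By Step 2 and \eqref{eq:even}, for large $n$ the set $X_n(x)$ contains $(y_n+2\Z)\cap[-H,H]$, where $y_n\in3^nx+\Z$ and $y_{n+1}=3y_n$. The numbers $v_i$ and $v_i+2v_j$ are translations of the system. Therefore $X_{n+1}(x)$ contains the points of
\[
y_{n+1}-v_i-\{0,2v_j\}+6\Z
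\]
in $[-H,H]$. These points belong to $y_{n+1}+1+2\Z$, and consecutive ones are at most $4$ apart. So one of them lies in $\cU_j$. By \eqref{eq:even}, its descendants eventually fill the other coset of $2\Z$ within $[-H,H]$. \qed

\section{Coin tossing integer self-similar sets on the line}\label{sec:integer}

\subsection{Populations}
A \emph{population} is a finite collection of individuals, each with a type and its own independent tree of coins. Under the letter $e\in[L]$, an individual of type $V$ has one \emph{potential child} of type $W$ for each $i$ with $f_i(J^W)=J^V_e$. This child is born if the coin of $i$ succeeds, and it inherits the subtree of $i$. Given $V$, $e$ and $i$ there is at most one such $W$, so the children again form a population.

In particular, the retained words $w$ with $f_w(J^V)=J^U_u$, each given the type $V$, form the \emph{population over $J^U_u$}. A population is \emph{mortal} if it has no descendants along some finite word over $[L]$. This word may depend on the coins. By compactness, $J^U_u\subset\Lambda$ if and only if the population over $J^U_u$ is not mortal.

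Call $S\subset[N]$ \emph{viable} if some population with types in $S$ has positive probability of not being mortal. The empty set is not viable. If $S$ is viable, then so is the support of $\one_SA_a$ for every word $a$.

For $a\in[L]^\N$ let $\cT(V,a)$ be the tree of potential descendants, along $a$, of an individual of type $V$. If $x$ is the point of $J^V$ with digits $a$, then $\cT(V,a)\subset\cT_x$, with equality unless $x$ is an $L$-adic rational. By K\"onig's lemma, for each cutset there is a level at which every vertex has an ancestor in the cutset. The left shift is denoted by $\sigma$.

\subsection{Proof of Theorem \ref{thm:integer}}
Iterating (ii) gives $p^{kn}\|A_a\|\ge2^k$ for all $a\in[L]^{kn}$. So (ii) implies $p\lsr>1$.

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)}]
Let $\mathcal S$ be the family of viable sets. By (i), some $J^U_u$ lies in $\Lambda$ with positive probability. So the support of row $U$ of $A_u$ is viable.

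Fix $S\in\mathcal S$ and $a\in[L]^\N$, and put
\[
H_n:=\{V:p^n(\one_SA_{a|n})(V)\ge2\}.
\]
We claim that some $H_n$ is viable. Suppose not, and run any population of $k$ individuals with types in $S$ along $a$. Let $Y_n$ be the number of potential children of generation $n$ whose type is not in $H_{n+1}$. Then $\E Y_n\le2kN/p$, so $\liminf Y_n<\infty$ almost surely by Fatou's lemma.

Given the first $n$ generations, none of these children is born with probability $(1-p)^{Y_n}$. By the conditional Borel--Cantelli lemma, there is almost surely a first time $\tau\ge1$ at which all individuals have types in $H_\tau$. Their subtrees are independent of the past, and $H_\tau$ is not viable. So the population is almost surely mortal. This contradicts the viability of $S$ and proves the claim.

By compactness of $[L]^\N$, the claim holds with $n\le n_0$, for one $n_0$ and all $S$ and $a$. Given a word $a$ of length $n$, apply the claim repeatedly until fewer than $n_0$ letters remain, and then pass to the support. This gives $S'\in\mathcal S$ with
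\[
p^n\one_SA_a\ge2^{\lfloor n/n_0\rfloor}p^{n_0}\one_{S'} .
\]
For large $n$ this is (ii).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}]
Let $S_0\in\mathcal S$ lie in the support of row $U$ of $A_u$, and put $\lambda=2^{1/n}/p$. Let $x\in J^U_u$ have digits $ua$, and cut $a$ into blocks $a^0,a^1,\dots$ of length $n$. Choose $S_k\in\mathcal S$ with $\one_{S_k}A_{a^k}\ge\lambda^n\one_{S_{k+1}}$. For a given $m$ define column vectors by
\[
h_m\equiv1,\qquad h_k=\min\{1,\lambda^{-n}A_{a^k}h_{k+1}\}\quad\text{(coordinatewise)}.
\]
Either $h_k(V)=1$ for some $V\in S_k$, or $\one_{S_k}h_k\ge\one_{S_{k+1}}h_{k+1}$. Hence $\one_{S_0}h_0\ge1$.

As $m\to\infty$, the number $h_0(V)$ decreases to the infimum of $\sum_{w\in\Pi}\lambda^{-|w|}$ over the cutsets of $\cT(V,a)$ that lie on levels divisible by $n$. Restricting to such cutsets changes the infimum by at most a bounded factor. So $\br\cT(V,a)\ge\lambda$ for some $V\in S_0$. Since $\cT_x$ contains a copy of this tree, $\beta\ge\lambda>1/p$.
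\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)}]
We combine the large deviation method of Dekking and Simon \cite{DS} with weights that depend on the future digits. Choose an interval $I$ and $\lambda$ with $1/p<\lambda<\inf_{x\in I}\br\cT_x$. Let $h(a)$ be the column vector whose $V$-th entry $h_V(a)$ is the infimum of $\sum_{w\in\Pi}\lambda^{-|w|}$ over the cutsets of $\cT(V,a)$. It is upper semicontinuous in $a$, and
\begin{equation}\label{eq:h}
0\le h(a)\le1,\qquad A_{a_1}h(\sigma a)\ge\lambda h(a).
\end{equation}
By Baire's theorem there are $U$, a word $u$ and $c>0$ such that $h_U(ua)\ge c$ for all $a\in[L]^\N$.

Let the row vector $\mathbf z(b)$ count the population over $J^U_{ub}$ by type. Fix $\gamma$ and $\varepsilon>0$ with $1<\gamma<\gamma':=(1-\varepsilon)p\lambda$. Given level $|u|+n$, each entry of $\mathbf z(be)$, for $b\in[L]^n$ and $e\in[L]$, is binomial. Its mean is the corresponding entry of $p\,\mathbf z(b)A_e$. By Chernoff's bound, the coordinatewise inequality
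\begin{equation}\label{eq:ld}
\mathbf z(be)\ge(1-\varepsilon)p\,\mathbf z(b)A_e-\gamma^n\qquad\text{for all }b\in[L]^n,\ e\in[L]
\end{equation}
fails with conditional probability at most $NL^{n+1}\exp(-\varepsilon^2\gamma^n/2)$. (Entries with mean below $\gamma^n$ satisfy it trivially.) These bounds are summable. So for large $k$, with positive probability all words of length $|u|+k$ are retained and \eqref{eq:ld} holds for all $n\ge k$.

On this event take any $a\in[L]^\N$ and put $X_n=\mathbf z(a|n)h(\sigma^na)$. By \eqref{eq:h} and \eqref{eq:ld},
\[
X_k\ge c\lambda^k,\qquad X_{n+1}\ge\gamma'X_n-N\gamma^n\quad(n\ge k).
\]
If $k$ is large, induction gives $X_n\ge N\gamma^n/(\gamma'-\gamma)>0$ for all $n\geq k$. So the population over $J^U_u$ is not mortal.
\end{proof}

\subsection{Proof of Proposition \ref{prop:counter}}
Let $L=4$, and take the translations $0,1,3,5,6$ with multiplicities $4,1,1,1,4$. Then $N=2$ and
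\[
A_0=\begin{pmatrix}4&0\\0&1\end{pmatrix},\quad
A_1=\begin{pmatrix}1&4\\1&0\end{pmatrix},\quad
A_2=\begin{pmatrix}0&1\\4&1\end{pmatrix},\quad
A_3=\begin{pmatrix}1&0\\0&4\end{pmatrix}.
\]
No row or column vanishes, and $A_1^2$ is strictly positive. All the determinants are $\pm4$, so $\lsr\ge2$. Equality holds because $A_0A_3$ is four times the identity.

Let $p<1$ and take any population. The letters $0$ and $3$ preserve types. Under the letter $0$ an individual of type $1$ has only one potential child, so almost surely type $1$ disappears after finitely many $0$s. After that, finitely many $3$s remove type $0$ in the same way. Thus every population is almost surely mortal. \qed

\section{Irrational projections of random sponges}\label{sec:irr}

The proof of Theorem \ref{thm:det} moves the weights from $q^0$, for which the lower bound is elementary, to $q$. Shmerkin's theorem gives an upper bound for $Z_n$, and we show that in $L^2$ this bound survives for slightly complex weights. The maximum principle turns it into a lower bound outside an exponentially small set of points. A second use of Shmerkin's theorem removes this set.

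Until Section \ref{sec:final} we assume \eqref{eq:rows} and $v_1=1$.

\subsection{Two counting lemmas}
The first lemma holds for rational $v$ as well. Compare the Cantor-like carpet in \cite[Section 4]{SV18}.

\begin{lemma}\label{lem:seed}
Let $F\subset\cU$ be compact, and let $J$ be a compact interval with $|J|\ge1$. There is $c>0$ such that $Z^J_n(x;q^0)\ge c$ for all $x\in F$ and all large $n$.
\end{lemma}

\begin{proof}
For a $q^0$-random word, $t_w=B+L^ns_n$. Here $B$ is uniform on $[L^n]$, and $s_n$ is independent of $B$. Moreover, $s_n$ converges uniformly to a random variable with support $\sum_{j\ge2}v_jK_j$. By compactness there are $\eta,c>0$ such that $x-s_n\in[\eta,1-\eta]$ with probability at least $c$, for all $x\in F$ and large $n$. On this event, for large $n$, some value of $B$ gives $L^nx-t_w\in J$.
\end{proof}

From now on $\theta:=v_2$ is irrational. For $u\in([L]^2)^n$ with letters $u_k=(u_k',u_k'')$, put $\tau(u)=\sum_kL^{n-k}(u_k'+\theta u_k'')$. For $G:[L]^2\times\mathcal C\to[0,\infty)$ define
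\[
\Theta_n(G):=\sum_{(c_1,\dots,c_n)\in\mathcal C^n}\ \sup_{y\in\R}\sum_{u:\,\tau(u)\in[y,y+1]}\ \prod_{k=1}^nG(u_k,c_k).
\]
If $G$ is indexed by $D$, then for every interval $I$
\begin{equation}\label{eq:tubeuse}
\sum_{w\in D^n:\,t_w\in I}G_w\le(|I|+1)\,\Theta_n(G).
\end{equation}

\begin{lemma}\label{lem:tube}
$\limsup_n\Theta_n(G)^{1/n}\le\max\{\|G\|_1/L,\ \|G\|_*\}$.
\end{lemma}

We use the following special case of \cite[Theorem 1.11 and Lemma 1.7]{Sh}.

\begin{theorem}[Shmerkin]\label{thm:sh}
Let $T$ be a uniquely ergodic homeomorphism of a compact metric space $X$, and let $F\subset\R$ be finite. Let $x\mapsto\Delta(x)$ be a locally constant map from $X$ to the probability measures with support $F$ whose atoms are at most $1/L$. Suppose that for some $R$ and infinitely many $n$, the $(\#F)^n$ sums $\sum_{k<n}L^{-k}s_k$, $s_k\in F$, are distinct and $L^{-Rn}$-separated. Let $\mu_x$ be the law of $\sum_{k\ge0}L^{-k}Y_k$, where the $Y_k$ are independent with laws $\Delta(T^kx)$. Then for every $x\in X$ and $\varepsilon>0$ we have $\sup_y\mu_x(B(y,r))\le r^{1-\varepsilon}$ for all small $r$.
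\end{theorem}

The separation hypothesis holds for $F=[L]+\theta[L]$, by a known argument (compare the proof of \cite[Theorem 1.6]{Ho}). Let $Q$ be a continued fraction denominator of $\theta$, and let $L^n\le Q<L^{n+1}$. Then $|m_1+\theta m_2|\ge1/(2Q)$ for every non-zero integer vector with $|m_2|<L^n$.

\begin{proof}[Proof of Lemma \ref{lem:tube}]
Let $\mathcal Q$ be a finite set of functions $[L]^2\to(0,1]$, each with sum $L$. For $\omega\in\mathcal Q^\Z$ put
\[
g_n(\omega):=\sup_y\sum_{u:\,\tau(u)\in[y,y+1]}\ \prod_{k=1}^n\omega_k(u_k).
\]
We first show that
\begin{equation}\label{eq:unif}
\max_\omega g_n(\omega)\le e^{o(n)}.
\end{equation}
If $\tau(u\tilde u)$ lies in a given unit interval, then $\tau(u)$ lies in an interval of bounded length. So $g_{n+m}\le Cg_n\cdot(g_m\circ\sigma^n)$. For a subadditive sequence of continuous functions, the growth rate of the maximum is the supremum of the almost sure growth rates over the ergodic measures \cite{Sch}. So if \eqref{eq:unif} fails, then $g_n$ grows exponentially almost surely for some ergodic measure.

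By the Jewett--Krieger theorem \cite{Kr}, this ergodic system is isomorphic to a uniquely ergodic homeomorphism $T$ of a totally disconnected compact metric space $X$. (In the atomic case $X$ is a periodic orbit.) The coordinate $\omega_1$ becomes a measurable map $X\to\mathcal Q$. Change it on a set of measure $\delta$ to make it locally constant. The elements of $\mathcal Q$ are strictly positive, so by the ergodic theorem the almost sure growth rate changes by $O(\delta)$. For small $\delta$ it stays positive. Dividing the new map by $L$, we obtain $\Delta$ as in Theorem \ref{thm:sh}. Along the orbit of $x$ we then have
\[
g_n\le L^n\sup_y\mu_x(B(y,CL^{-n}))\le e^{o(n)}.
\]
This contradiction proves \eqref{eq:unif}.

For $c\in\mathcal C$ put $m_c=\max\{\max_uG(u,c),\,L^{-1}\sum_uG(u,c)\}$. We may assume $m_c>0$. The function $G(\cdot,c)/(2m_c)+1/(2L)$ has values in $(0,1]$ and sum at most $L$. So it is dominated by a function with values in $(0,1]$ and sum $L$. By \eqref{eq:unif},
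\[
\limsup_n\Theta_n(G)^{1/n}\le2\sum_cm_c\le2\bigl(\|G\|_1/L+\|G\|_*\bigr).
\]
Apply this in base $L^R$ to the tensor power $G^{\otimes R}$. We have $\Theta_m(G^{\otimes R})=\Theta_{Rm}(G)$ and $\Theta_{n+1}(G)\le C\Theta_n(G)$, and both norms are multiplicative. So the upper limit is at most $\bigl(2(\|G\|_1/L)^R+2\|G\|_*^R\bigr)^{1/R}$. Let $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det} assuming Proposition \ref{prop:gap}}
The upper bound follows from Lemma \ref{lem:tube} and \eqref{eq:tubeuse}. For the lower bound put $z_n(q):=\inf_{x\in J}Z_n^J(x;q)$. For non-negative weights,
\begin{equation}\label{eq:super}
Z^J_{n+m}(x;q)\ge Z_n^J(x;q)\,z_m(q)\qquad(x\in\R).
\end{equation}
If $q\ge cq^0$, then $z_n(q)>0$ for large $n$ by Lemma \ref{lem:seed}. Hence the limit $\alpha(q):=\lim\frac1n\log z_n(q)$ exists. We have to show that $\alpha(q)\ge0$.

\subsubsection{A reduction}
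Let $\Gamma$ be the group generated by $D^0-D^0$. We may assume that
\begin{equation}\label{eq:lattice}
D-D\subset\Gamma .
\end{equation}
To see this, choose $m$ with $m\Z^d\subset\Gamma$ and fix $i_0\in D^0$. Consider the Markov chain $X_0=0$, $X_k=LX_{k-1}+w_k-i_0$ on $(\Z/m\Z)^d$, where the $w_k$ are independent with law $q$. The state $0$ has a loop. It can also be reached from every state $X$ that is accessible from it. Indeed, take a word leading from $0$ to $X$, and pad it in front with letters $i_0$ to a length $l$ with $L^{2l}\equiv L^l\pmod m$. Starting at $X$, read this word $m-1$ times and then read $l$ letters $i_0$. The result is $mL^lX=0$. Consequently $\mathbb P(X_R=0)\ge c$ for all large $R$.

Identify $w\in D^R$ with the digit $\sum_kL^{R-k}w_k\in[L^R]^d$. Let $D'$ be the set of those digits that lie in the same coset of $\Gamma$ as $(D^0)^R$. Its $q^{\otimes R}$-mass is at least $c$. In base $L^R$, the pair $D'\supset(D^0)^R$ satisfies \eqref{eq:rows} and \eqref{eq:lattice}, with the same $\cU$. The normalized restriction $q'$ of $q^{\otimes R}$ to $D'$ has $\|q'\|_*\le\|q\|_*^R/c<L^{-R}$ for large $R$. Finally, $R\alpha(q)\ge\alpha(q')+\log c$. So it suffices to treat $q'$ and let $R\to\infty$.

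\subsubsection{The path of weights}
Assume \eqref{eq:lattice}, and put
\[
q^\zeta:=(1-\zeta)q^0+\zeta q\quad(\zeta\in\mathbb C),\qquad\kappa:=L\max\{\|q^0\|_*,\|q\|_*\}.
\]
Since $\|q^0\|_*=1/(L\,\#T_2)$, we have $\kappa<1$. For $s,s'\in[0,1]$,
\begin{equation}\label{eq:path}
L\|q^s\|_*\le\kappa,\qquad q^s\ge cq^0,\qquad q^{s'}\ge\bigl(1-C(s'-s)\bigr)q^s\quad\text{if }s'\ge s.
\end{equation}

\begin{proposition}\label{prop:gap}
If $s\in(0,1]$ and $\alpha(q^s)>\log\kappa$, then $\alpha(q^s)\ge0$.
\end{proposition}

By Lemma \ref{lem:seed}, $\alpha(q^0)\ge0$. By \eqref{eq:path} there is a fixed $\delta_0>0$ such that $\alpha(q^s)\ge0$ implies $\alpha(q^{s'})>\log\kappa$ whenever $0\le s'-s\le\delta_0$. Finitely many applications of Proposition \ref{prop:gap} now give $\alpha(q)\ge0$. \qed

\subsection{Complex weights}
Let $J'$ be the closed interval of length $1$ with the same centre as $J$.

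\begin{lemma}\label{lem:L2}
There is a neighbourhood $\Omega\subset\mathbb C$ of $[0,1]$ such that
\[
\sup_{\zeta\in\Omega}\int_\R|Z^{J'}_n(x;q^\zeta)|^2\,dx\le e^{o(n)} .
\]
\end{lemma}

\begin{proof}
Put $\varphi_\zeta(\xi)=\sum_{j\in D}q^\zeta_je^{-2\pi \mathrm i\xi t_j}$. The Fourier transform of $Z_n^{J'}(\cdot;q^\zeta)$ is
\[
\widehat{\one_{J'}}(L^{-n}\xi)\prod_{k=1}^n\varphi_\zeta(L^{-k}\xi).
\]
Write $\langle y\rangle$ for the distance from $y$ to $\Z$, and let $r(\xi)=\sum_{j,j'\in D^0}\langle\xi(t_j-t_{j'})\rangle$. By \eqref{eq:lattice}, $\langle\xi(t_j-t_{j'})\rangle\le Cr(\xi)$ for all $j,j'\in D$. The entries of $q-q^0$ sum to zero, and $q^s\ge cq^0$. So, uniformly in $s\in[0,1]$,
\[
|\varphi_\zeta-\varphi_s|\le C|\zeta-s|\,r,\qquad1-|\varphi_s|^2\ge cr^2 .
\]
Put $\eta=(1-\kappa)/L$ and $\psi_s=\eta+(1-\eta)|\varphi_s|^2$. Then $\eta\le\psi_s\le1$. For $|\zeta-s|\le\delta\le1$ we get
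\begin{equation}\label{eq:dom}
|\varphi_\zeta|^2\le\psi_s-c\eta r^2+C\delta r\le\psi_s\exp\bigl(-c\eta r^2+C\delta r/\eta\bigr).
\end{equation}

The linear term can be absorbed because the frequencies form a geometric progression. In a finite sequence $\langle y\rangle,\langle Ly\rangle,\langle L^2y\rangle,\dots$, each maximal run of terms below $1/(2L)$ is geometric with ratio $L$, so its sum is at most $1$. The number of such runs exceeds the number of remaining terms by at most one. Hence the sum of the sequence is at most $1$ plus a constant multiple of the sum of its squares. It follows that
\[
\sum_{k=1}^nr(L^{-k}\xi)\le C+C\sum_{k=1}^nr(L^{-k}\xi)^2 .
\]
So for a small $\delta$, independent of $s$, \eqref{eq:dom} yields
\begin{equation}\label{eq:prod}
\prod_{k=1}^n|\varphi_\zeta(L^{-k}\xi)|^2\le C\prod_{k=1}^n\psi_s(L^{-k}\xi)=C\,\E\prod_{k\in S}|\varphi_s(L^{-k}\xi)|^2 .
\end{equation}
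Here the random set $S\subset\{1,\dots,n\}$ contains each $k$ independently with probability $1-\eta$.

Let $Z^S$ be defined like $Z_n^{J'}(\cdot;q^s)$, but with translation $0$ at the positions outside $S$. It is non-negative and has integral $1$. By \eqref{eq:prod} and Plancherel's theorem,
\[
\|Z_n^{J'}(\cdot;q^\zeta)\|_2^2\le C\,\E\|Z^S\|_2^2\le C\,\E\|Z^S\|_\infty\le CL^n\Theta_n(G).
\]
Here $G$ equals $(1-\eta)q^s$ on $[L]^2\times[L]^{d-2}$, and there is one additional label in $\mathcal C$, which carries the weight $\eta$ at $u=(0,0)$. We have $\|G\|_1=1$ and $\|G\|_*\le\kappa/L+\eta=1/L$. So Lemma \ref{lem:tube} gives the required bound on the disc $|\zeta-s|\le\delta$. Finitely many such discs cover a neighbourhood of $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:small}
For every $s\in(0,1]$ and $\varepsilon>0$ there is $\gamma>0$ such that, for all large $n$,
\[
\Leb\{x\in J:Z_n^{J'}(x;q^s)\le e^{-\varepsilon n}\}\le e^{-\gamma n}.
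\]
\end{lemma}

\begin{proof}
For each $x$, the function $F_x(\zeta):=Z_n^{J'}(x;q^\zeta)$ is a polynomial. Let $\Omega'\supset[0,1]$ be an open rectangle whose closure lies in $\Omega$, and put $M(x)=\sup_{\Omega'}|F_x|$. By the mean value inequality, $M(x)^2\le C\int_\Omega|F_x|^2$, where we may take $\Omega$ bounded. So $\int M^2\,dx\le e^{o(n)}$ by Lemma \ref{lem:L2}. For any fixed $\gamma>0$ and large $n$, it follows that $M(x)\le e^{\gamma n}$ outside a set of measure $e^{-\gamma n}$.

Suppose that $x\in J$, $M(x)\le e^{\gamma n}$ and $F_x(s)\le e^{-\varepsilon n}$. By the last inequality in \eqref{eq:path}, $0\le F_x\le e^{-\varepsilon n/2}$ on a segment $[s-\delta_1,s]\subset(0,1]$ that does not depend on $x$ or $n$. Let $\omega>0$ be the harmonic measure of this segment, seen from $0$, in the domain $\Omega'\setminus[s-\delta_1,s]$. Since $\log|F_x|$ is subharmonic,
\[
\log F_x(0)\le-\omega\varepsilon n/2+\gamma n .
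\]
But $F_x(0)\ge c$ by Lemma \ref{lem:seed}. With $\gamma=\omega\varepsilon/4$ this is impossible for large $n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gap}}
We compare a Markov chain with product weights on long blocks. A comparison of this kind was used by Jordan and Rapaport \cite{JR} to apply Shmerkin's theorem to ergodic measures.

Write $Z_n=Z_n^J(\cdot;q^s)$, $z_n=z_n(q^s)$ and $\alpha=\alpha(q^s)$, and suppose that $\log\kappa<\alpha<0$. Take $\gamma$ from Lemma \ref{lem:small} with $\varepsilon=-\alpha/2$, and decrease it so that $\gamma<\alpha-\log\kappa$. Let $R$ be large and $b=L^R$. The constants below do not depend on $R$. For $x\in J$ and $w\in D^R$ put
\begin{gather*}
B:=\{x\in J:Z_R(x)\le e^{\alpha R/2}\},\qquad
P(x,w):=\frac{b\,q^s_w\one_J(bx-t_w)}{Z_R(x)},\\
G(w):=\sup_{x\in J}P(x,w)\,e^{\gamma R\one_B(x)} .
\end{gather*}
Note that $P(x,\cdot)$ is a probability vector. We regard $G$ as a weight on digits in base $b$, and claim that
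\begin{equation}\label{eq:G}
\|G\|_*\le1,\qquad\|G\|_1\le CRb .
\end{equation}
The first inequality holds for large $R$ because $\|G\|_*\le e^{\gamma R}\kappa^R/z_R$ and $z_R=e^{\alpha R+o(R)}$.

For the second, divide $J$ into at most $Cb$ equal intervals of length at most $(|J|-1)/(2b)$. If one of them meets $B$, then $Z_R^{J'}(\cdot;q^s)\le e^{\alpha R/2}$ on all of it. By Lemma \ref{lem:small}, at most $Cbe^{-\gamma R}$ of them meet $B$. So it suffices to show, for each of these intervals $I$, that
\begin{equation}\label{eq:local}
\sum_w\sup_{x\in I}P(x,w)\le CR .
\end{equation}
We prove this whether or not $I$ meets $B$. Since $\kappa^R\le Z_R\le b$ on $J$, at most $CR$ of the sets $I_k=\{x\in I:2^k\le Z_R(x)<2^{k+1}\}$ are non-empty. Fix $k$, and choose a point of $f_w(J)\cap I_k$ for each $w$ for which this set is non-empty. The interval $f_w(J)$ is longer than $I$, so it contains the leftmost or the rightmost of the chosen points. Hence the sum of $bq^s_w$ over these words is at most $2\cdot2^{k+1}$, and $\sum_w\sup_{I_k}P(\cdot,w)\le4$. This proves \eqref{eq:local} and \eqref{eq:G}.

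Start from any $x_0\in J$. Given $x_k$, choose $w\in D^R$ with probability $P(x_k,w)$ and set $x_{k+1}=bx_k-t_w\in J$. Let $Y_m$ be the number of $k<m$ with $x_k\in B$. The concatenation $\mathbf w$ of the first $m$ blocks satisfies $t_{\mathbf w}\in b^mx_0-J$. By \eqref{eq:tubeuse}, Lemma \ref{lem:tube} in base $b$, and \eqref{eq:G},
\[
\E\,e^{\gamma RY_m}\le(|J|+1)\,\Theta_m(G)\le(CR)^m
\]
for large $m$, uniformly in $x_0$. By Jensen's inequality, $\E Y_m\le m\log(CR)/(\gamma R)$.

On the other hand, the definition of $P$ gives $Z_{Rm}(x_0)\ge\E\prod_{k<m}Z_R(x_k)$. We have $\log Z_R\ge\alpha R/2$ outside $B$, and $\log Z_R\ge R\log\kappa$ on $B$. Using Jensen's inequality again,
\[
\log Z_{Rm}(x_0)\ge\frac{\alpha Rm}2+R\log\kappa\cdot\E Y_m .
\]
Take the infimum over $x_0$, divide by $Rm$ and let $m\to\infty$. We obtain
\[
\alpha\ge\frac\alpha2-\frac{C\log R}{R}.
\]
For large $R$ this contradicts $\alpha<0$. \qed

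\subsection{Proof of Theorem \ref{thm:irr}}\label{sec:final}

\begin{proof}[Proof of {\rm(a)}]
Fix $v^0$ with $v^0_1=1$ and $v_2^0\notin\mathbb Q$, and put $q=\mathbf p/\sum p_i$. Choose compact intervals $J_1\subset J_2\subset J_3\subset\cU$, each in the interior of the next, with $|J_1|>1$. Theorem \ref{thm:det}, Lemma \ref{lem:seed} and \eqref{eq:super} give $Z_n^{J_1}(\cdot;q)\ge e^{-o(n)}$ on $J_3$. Since $\sum p_i>L$, there are $n$ and a bounded neighbourhood $\mathcal W$ of $v^0$ such that
\begin{equation}\label{eq:condA}
\sum_{w\in D^n}p_w\one_{J_2}(L^nx-t_w)\ge3\qquad\text{for all }(v,x)\in\mathcal W\times J_3 .
\end{equation}
This is Condition A, and the rest is the argument of \cite{RS,SV14}, which we recall.

Let $X_k(v,x)$ be the number of retained $w\in D^{kn}$ with $L^{kn}x-t_w\in J_3$. Let $\mathcal H_k$ be the event that $X_k\ge2^k$ on all of $\mathcal W\times J_3$. Condition on the first $kn$ levels and assume $\mathcal H_k$. Fix $(v,x)$. The number of retained $w\in D^{(k+1)n}$ with $L^{(k+1)n}x-t_w\in J_2$ dominates a sum of $2^k$ independent, uniformly bounded variables with means at least $3$. By Hoeffding's inequality it is below $2^{k+1}$ with probability at most $\exp(-c2^k)$.

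The maps $(v,x)\mapsto L^{(k+1)n}x-t_w$ are $CL^{kn}$-Lipschitz. So success on a net of $CL^{(d+1)kn}$ pairs $(v,x)$ implies $\mathcal H_{k+1}$. The conditional probabilities of failure are therefore summable. For every $k_0$, the event $\mathcal H_{k_0}$ has positive probability, since it occurs when all words of length $k_0n$ are retained. Thus, with positive probability, $\mathcal H_k$ holds for all large $k$. In that case $J_3\subset\proj_vE$ for all $v\in\mathcal W$.

By the zero-one law, almost surely on non-extinction $\proj_vE$ contains an interval for all $v\in\mathcal W$. Countably many such neighbourhoods cover all the vectors $v^0$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
This part is standard. Let $Y$ be the infimum of $\sum_{w\in\Pi}L^{-|w|}$ over the cutsets of the tree of retained words. Then $Y=\min\{1,Y'\}$, where $Y'=L^{-1}\sum_{i\text{ retained}}Y_i$ and the $Y_i$ are independent copies of $Y$. Since $\E Y'\le\E Y$, we have $Y=Y'$ almost surely. The essential supremum $y$ of $Y$ therefore satisfies $y\ge y\,\#D/L\ge2y$. So $Y=0$ almost surely, and $E$ has zero one-dimensional Hausdorff measure.
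\end{proof}

\section{Appendix}

\subsection{Random Sierpi\'nski carpet}
The digit set $[3]^2\setminus\{(1,1)\}$ contains $[3]\times\{0,2\}$. By Theorem \ref{thm:irr}, the random Sierpi\'nski carpet has intervals in all its irrational projections, almost surely on non-extinction, if and only if $p>3/8$. Irrationality is needed: each rational direction is exceptional for $p$ slightly above $3/8$ \cite[Section 4.1]{SV18}.

The proof of Theorem \ref{thm:slices} also applies without change. Every line of irrational slope that meets the open unit square cuts the Sierpi\'nski carpet in a set of dimension $\log8/\log3-1$. For a rational slope, almost every slice has strictly smaller dimension \cite{MS}.

More generally, consider planar fractal percolation of dimension greater than one in which two rows, or two columns, have only positive probabilities. Theorem \ref{thm:irr} gives intervals in all but countably many directions. For this class it strengthens the conclusion about intervals anticipated in \cite{SV18}. We do not prove that conclusion for arbitrary planar digit sets, since our argument needs \eqref{eq:rows} as its starting point. We also make no claim about densities of the projected measures.

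\begin{thebibliography}{99}

\bibitem{DK} F. M. Dekking and B. Kuijvenhoven, \emph{Differences of random Cantor sets and lower spectral radii}, arXiv:0811.0525.

\bibitem{DS} M. Dekking and K. Simon, \emph{On the size of the algebraic difference of two random Cantor sets}, Random Structures Algorithms 32 (2008), 205--222.

\bibitem{Ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014), 773--822.

\bibitem{JR} T. Jordan and A. Rapaport, \emph{Dimension of ergodic measures projected onto self-similar sets with overlaps}, Proc. London Math. Soc. 122 (2021), 191--206.

\bibitem{Kr} W. Krieger, \emph{On unique ergodicity}, Proc. Sixth Berkeley Sympos. Math. Statist. Probab., Vol. II (1972), 327--346.

\bibitem{Ly} R. Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. 18 (1990), 931--958.

\bibitem{MS} A. Manning and K. Simon, \emph{Dimension of slices through the Sierpinski carpet}, Trans. Amer. Math. Soc. 365 (2013), 213--250.

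\bibitem{OS} V. Orgov\'anyi and K. Simon, \emph{Interior points and Lebesgue measure of overlapping Mandelbrot percolation sets}, arXiv:2407.06750.

\bibitem{RS} M. Rams and K. Simon, \emph{Projections of fractal percolations}, arXiv:1306.3844.

\bibitem{Sch} S. J. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998), 334--350.

\bibitem{Sh} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. 189 (2019), 319--391.

\bibitem{SO} K. Simon and V. Orgov\'anyi, \emph{Projections of the random Menger sponge}, arXiv:2205.03125.

\bibitem{SV14} K. Simon and L. V\'ag\'o, \emph{Projections of Mandelbrot percolation in higher dimensions}, arXiv:1407.2225.

\bibitem{SV15} K. Simon and L. V\'ag\'o, \emph{Projections of fractal percolation constructed with inhomogeneous probabilities}, arXiv:1505.05477.

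\bibitem{SV18} K. Simon and L. V\'ag\'o, \emph{Fractal percolations}, arXiv:1803.11426.

\end{thebibliography}

\end{document}
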